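\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Symbolic extension of $\cC^{1,\alpha}$ maps via Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
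\maketitle

\begin{abstract}
We give a short proof of the theorem of Luo and Yang that $\cC^{1,\alpha}$ maps of compact manifolds have symbolic extensions, with the same formula for the extension entropy.
We observe an orbit segment through Gaussian noise and bound the error of its least-squares reconstruction.
One integration over the noise level then replaces the multiscale covering of Bowen balls.
\end{abstract}

\tableofcontents

\section{Introduction}\label{SEC:1}

Let $f$ be a continuous self-map of a compact metric space $M$.
Let $\sigma$ be the shift on two-sided sequences over a finite alphabet, and let $\Sigma$ be a closed set of sequences with $\sigma(\Sigma)\subset\Sigma$.
A continuous surjection $\pi:\Sigma\to M$ with $\pi\circ\sigma=f\circ\pi$ is called a \emph{symbolic extension} of $(M,f)$.
The infimum of $h_{\rm top}(\sigma|_\Sigma)$ over all symbolic extensions is denoted by $h_{\rm sex}(f)$.

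On a manifold, the existence of such an extension depends on the regularity of $f$.
It holds for $\cC^\infty$ maps, by Buzzi \cite{Buz97} and Boyle-Fiebig-Fiebig \cite{BFF02}.
Downarowicz-Newhouse \cite{DN05} showed that it can fail for $\cC^1$ maps, and conjectured that it holds for $\cC^r$ maps with $r\geq2$.
Their conjecture was proved in dimension one by Downarowicz-Maass \cite{DM09}, on surfaces by Burguet \cite{Bur11,Bur12}, and for diffeomorphisms in dimension three by Burguet-Liao \cite{BL}.
Luo-Yang \cite{LY26} recently settled it in all dimensions, and the purpose of this paper is to give a simpler proof of their result.

From now on, $M$ is a compact Riemannian manifold of dimension $d$ without boundary.
We write $\PP_f(M)$ for the space of $f$-invariant probability measures, $h_\mu(f)$ for the metric entropy, and $\lambda^+_\Sigma(\mu,f)$ for the $\mu$-average of the sum of the positive Lyapunov exponents.

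\begin{theoremalph}[Luo-Yang]\label{Thm:A}
Let $\alpha\in(0,1]$ and let $f:M\to M$ be of class $\cC^{1,\alpha}$.
Then $f$ has a symbolic extension $\pi:(\Sigma,\sigma)\to(M,f)$ with
$$\max\big\{h_\nu(\sigma):\nu\in\PP_\sigma(\Sigma),~\pi_*\nu=\mu\big\}=h_\mu(f)+\frac1\alpha\lambda^+_\Sigma(\mu,f),\qquad\forall\mu\in\PP_f(M).$$
Consequently,
$$h_{\rm sex}(f)\leq h_{\rm top}(f)+\frac d\alpha R(f),\qquad R(f):=\lim_{n\to\infty}\frac1n\log^+\sup_{x\in M}\|D_xf^n\|.$$
\end{theoremalph}

As in \cite{DM09,Bur12,LY26}, the extension is supplied by the general theory of Boyle-Downarowicz \cite{BD04}, which involves no smoothness.
We use the following form of it. Appendix \ref{SEC:A} gives the published statement and the translation.
All partitions in this paper are finite and Borel.

\begin{Theorem}[Symbolic extension theorem]\label{Thm:SE}
Let $f:M\to M$ be continuous with $h_{\rm top}(f)<\infty$, and let $u:\PP_f(M)\to[0,\infty)$ be affine and upper semi-continuous.
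Suppose that for all $\mu\in\PP_f(M)$ and $\gamma>0$ there are $\varepsilon>0$ and a neighborhood $U$ of $\mu$ such that
\begin{equation}\label{eq:criterion}
h_\nu(f)-h_\nu(f,\cQ)\leq u(\mu)-u(\nu)+\gamma\qquad\text{whenever }\nu\in U\text{ and }\diam(\cQ)<\varepsilon.
\end{equation}
Then some symbolic extension $\pi$ satisfies $\max\{h_\nu(\sigma):\pi_*\nu=\mu\}=h_\mu(f)+u(\mu)$ for all $\mu\in\PP_f(M)$.
\end{Theorem}

The difficulty lies in verifying \eqref{eq:criterion}. Put
$$\Lambda_q(\mu,f):=\frac1q\int\max_{1\leq k\leq d}\log^+\|\wedge^kD_xf^q\|\dd\mu(x).$$
This quantity is continuous in $\mu$ and tends to $\lambda^+_\Sigma(\mu,f)$ as $q\to\infty$ (see Section \ref{SEC:2}).
The estimate that we reprove is \cite[Theorem B]{LY26}.

\begin{theoremalph}[Luo-Yang]\label{Thm:B}
Given $M$, $\alpha\in(0,1]$ and $\Upsilon>1$, there are positive numbers $\varepsilon_q$ and $\delta_q$, $q\geq1$, with $\delta_q\to0$ and with the following property.
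If $\|f\|_{\cC^{1,\alpha}}\leq\Upsilon$, $\mu\in\PP_f(M)$ and $\diam(\cQ)<\varepsilon_q$, then
$$h_\mu(f)\leq h_\mu(f,\cQ)+\frac1\alpha\big(\Lambda_q(\mu,f)-\lambda^+_\Sigma(\mu,f)\big)+\delta_q.$$
\end{theoremalph}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
The map $f$ is Lipschitz, so $h_{\rm top}(f)<\infty$.
By \eqref{eq:LE} below, $u:=\lambda^+_\Sigma(\cdot,f)/\alpha$ is affine and upper semi-continuous, and $0\leq u\leq dR(f)/\alpha$.
Given $\mu$ and $\gamma$, take $q$ so large that the open set
$$U:=\big\{\nu\in\PP_f(M):\Lambda_q(\nu,f)/\alpha+\delta_q<u(\mu)+\gamma\big\}$$
contains $\mu$.
Theorem \ref{Thm:B} gives \eqref{eq:criterion} with $\varepsilon=\varepsilon_q$, so Theorem \ref{Thm:SE} provides the extension.
The bound on $h_{\rm sex}(f)$ follows from the variational principle.
\end{proof}

The bound of \cite[Theorem C]{LY26} on the defect of upper semi-continuity of entropy is also deduced there from Theorem \ref{Thm:B}. We do not repeat that deduction.

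We now outline the proof of Theorem \ref{Thm:B}.
Its starting point is due to Luo-Yang.
The difference of two nearby orbit segments is almost annihilated by the \emph{linearized orbit operator} $\cL$, so at scale $t$ only the singular values of $\cL$ below about $t^\alpha$ matter, and these are controlled by a ratio of determinants.
Luo-Yang turn this into an entropy bound by covering Bowen balls.
They alternate between the mean and the maximal Bowen metric, iterate over a sequence of scales, and sum the costs \cite[Lemma 3.3 and statements 4.3--4.8]{LY26}.
To return to metric entropy, they split $M$ into level sets of a derivative defect and control the visits of orbits to the boundary of a partition \cite[Section 5]{LY26}.

Our proof needs none of these steps.
We take a random orbit segment $X$ and observe $X+tW$, where $W$ is a standard Gaussian vector.
Let $tV_t$ be the error of the best estimate of $X$ from this observation.
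The information gained per unit of $\log(1/t)$ is exactly $\EE|V_t|^2$.
Taylor's formula shows that $\cL V_t$ has size $t^\alpha$ per coordinate.
Completing a square then bounds $\EE|V_t|^2$ by the expected trace of $(\Id+t^{-2\beta}\cL^T\cL)^{-1}$, for any $\beta\in(0,\alpha)$, up to an integrable error.
The integral of this trace is the logarithm of the ratio of determinants, up to the factor $1/(2\beta)$.
The resulting bound is linear in the measure, so it can simply be averaged over the atoms of a partition.

The probabilistic tools are classical.
The formula for the information is due to Guo-Shamai-Verd\'u \cite{GSV05} and is equivalent to de Bruijn's identity \cite{Sta59}.
Wu-Verd\'u \cite{WV11} studied the limit of $\EE|V_t|^2$ as a notion of dimension.
The resampling in Lemma \ref{Lem:Taylor} is the Nishimori identity of Bayesian inference, and bounds for estimation errors by Gaussian moments appear in \cite{GWSV11}.
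Mutual information was related to covering numbers of orbit segments, in mean dimension theory, by Lindenstrauss-Tsukamoto \cite{LT18}.
Our contribution is the application of these tools to the operator $\cL$.

Sections \ref{SEC:2} and \ref{SEC:3} contain preliminaries.
The key estimate is Theorem \ref{Thm:key} in Section \ref{SEC:4}, and Section \ref{SEC:5} derives Theorem \ref{Thm:B} from it.
No result of \cite{LY26} is assumed.

\section{Preliminaries on entropy and Lyapunov exponents}\label{SEC:2}

We denote by $\|f\|_{\cC^{1,\alpha}}$ the larger of $\sup_x\|D_xf\|$ and the $\alpha$-H\"older constant of $Df$, the latter measured in a fixed finite atlas.
For a linear map $A$ between Euclidean spaces, with singular values $\sigma_i(A)$, put
$$\Phi(A):=\sum_i\log^+\sigma_i(A)=\max_{k\geq1}\log^+\|\wedge^kA\|.$$
Thus $\Lambda_q(\mu,f)=\frac1q\int\Phi(D_xf^q)\dd\mu$.
The Oseledets theorem and sub-additivity give (see \cite[Section 2]{Bur12})
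\begin{equation}\label{eq:LE}
\lambda^+_\Sigma(\mu,f)=\lim_{q\to\infty}\Lambda_q(\mu,f)=\inf_{q\geq1}\Lambda_q(\mu,f),\qquad\forall\mu\in\PP_f(M).
\end{equation}

For a partition $\cP$, let $\cP^{n,f}:=\bigvee_{k=0}^nf^{-k}\cP$.
The entropy $h_\mu(f,\cP)$ is both the limit and the infimum of $H_\mu(\cP^{n,f})/(n+1)$, and $h_\mu(f)=\sup_\cP h_\mu(f,\cP)$.
We have $h_\mu(f^q)=qh_\mu(f)$ and $h_\mu(f^q,\cP)\leq qh_\mu(f,\cP)$; see \cite[Chapter 4]{Wal82}.

We also use the entropy $H(\xi)$, the conditional entropy $H(\xi\,|\,Y)$ and the mutual information $I(X;Y)$ of random variables \cite[Chapters 2 and 8]{CT06}.
If $\xi$ is a function of $X$ with finitely many values, the data processing inequality reads
\begin{equation}\label{eq:DP}
H(\xi)\leq I(X;Y)+H(\xi\,|\,Y).
\end{equation}

For the rest of this section, $X$ is a bounded random vector in $\RR^N$ and $W$ is an independent standard Gaussian vector. For $t>0$, set
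\begin{equation}\label{eq:V}
Y_t:=X+tW,\qquad V_t:=\frac{\EE[X\,|\,Y_t]-X}{t}=W-\EE[W\,|\,Y_t].
\end{equation}
Since conditional expectation is an orthogonal projection in $L^2$,
\begin{equation}\label{eq:orth}
\EE|V_t|^2=\EE\langle W,V_t\rangle=N-\EE\big|\EE[W\,|\,Y_t]\big|^2.
\end{equation}
The next two lemmas are standard, and we include their proofs for completeness.

\begin{Lemma}[\cite{GSV05}]\label{Lem:IMMSE}
For every $s>0$, we have $\displaystyle I(X;Y_s)=\int_s^\infty\EE|V_t|^2\,\frac{{\rm d}t}{t}$.
\end{Lemma}

\begin{proof}
Let $\phi_t$ be the density of $tW$. Then $Y_t$ has density $p_t(y)=\EE\,\phi_t(y-X)$, and
$$I(X;Y_t)=-\int p_t\log p_t\dd y-\frac N2\log(2\pi et^2).$$
Differentiating $\phi_t$ gives $\partial_tp_t=t\operatorname{div}\nabla p_t$ and $t\,\nabla\log p_t(Y_t)=-\EE[W\,|\,Y_t]$.
As $X$ is bounded, $p_t$ and its derivatives have Gaussian decay and $|\log p_t|$ grows at most quadratically, locally uniformly in $t$.
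We may therefore differentiate under the integral and integrate by parts. By \eqref{eq:orth},
$$-t\frac{{\rm d}}{{\rm d}t}I(X;Y_t)=N-t^2\int|\nabla\log p_t|^2\,p_t\dd y=\EE|V_t|^2.$$
Finally, $-\int p_t\log p_t\leq-\int p_t\log\phi_t$ gives $0\leq I(X;Y_t)\leq\EE|X|^2/(2t^2)$, which tends to $0$ as $t\to\infty$.
\end{proof}

\begin{Lemma}\label{Lem:Fano}
If $\xi$ is a Borel function of $X$ with finitely many values, then $H(\xi\,|\,Y_s)\to0$ as $s\to0$.
\end{Lemma}

\begin{proof}
Let $\gamma>0$. By Lusin's theorem, $\xi$ is continuous on a compact set $K$ with $\Pr(X\notin K)<\gamma$.
Choose $r>0$ so that points of $K$ at distance at most $2r$ have the same value of $\xi$.
Given $Y_s$, guess the value that $\xi$ takes on the points of $K$ within distance $r$ of $Y_s$, or a fixed value if there are none.
This guess is wrong with probability at most $\gamma+\Pr(s|W|>r)$, which is less than $2\gamma$ for small $s$.
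By Fano's inequality, if $\xi$ takes $\ell$ values and can be guessed from $Y_s$ with error probability $p$, then $H(\xi\,|\,Y_s)\leq p\log(\ell/p)-(1-p)\log(1-p)$.
This bound tends to $0$ with $p$.
\end{proof}

\section{Preliminaries on linear algebra}\label{SEC:3}

Given $m\times m$ matrices $A_0,\dots,A_{n-1}$, define $\cL:(\RR^m)^{n+1}\to(\RR^m)^n$ by
\begin{equation}\label{eq:L}
\cL(v_0,\dots,v_n):=(v_{k+1}-A_kv_k)_{0\leq k<n}.
\end{equation}
Both spaces carry the standard Euclidean norm.
The following is a variant of \cite[Lemma 3.1]{LY26}, with a shorter proof.
We use twice that the determinant is monotone on positive definite matrices.

\begin{Lemma}\label{Lem:det}
For every $a>0$,
$$\frac12\log\frac{\det(\Id+\cL^T\cL)}{\det(a^2\Id+\cL^T\cL)}\leq\sum_{k=0}^{n-1}\Phi(A_k)-\Phi(A_{n-1}\cdots A_0)+(n+1)m+m\log\frac1a.$$
\end{Lemma}

\begin{proof}
We have $|v|^2+|\cL v|^2\leq3|v|^2+2\sum_{k<n}|A_kv_k|^2$, and the quadratic form on the right is block diagonal.
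Since $\frac12\log(3+2z^2)\leq1+\log^+z$ for $z\geq0$, it follows that
$$\frac12\log\det(\Id+\cL^T\cL)\leq(n+1)m+\sum_{k=0}^{n-1}\Phi(A_k).$$

For the denominator, write $v=(v_0,w)$ with $w\in(\RR^m)^n$, and put
$$P:=A_{n-1}\cdots A_0,\qquad Bv_0:=(A_0v_0,\,A_1A_0v_0,\,\dots,\,Pv_0),\qquad Jw:=\cL(0,w).$$
The matrix $J$ is triangular with unit diagonal, and $\cL(v_0,w)=J(w-Bv_0)$ because $\cL(v_0,Bv_0)=0$.
Hence $\cL\cL^T=J(\Id+BB^T)J^T$, and
$$\det(\cL\cL^T)=\det(\Id+B^TB)\geq\det(\Id+P^TP)\geq e^{2\Phi(P)}.$$
The eigenvalues of $\cL^T\cL$ are those of $\cL\cL^T$ together with $m$ zeros.
Therefore $\det(a^2\Id+\cL^T\cL)\geq a^{2m}e^{2\Phi(P)}$.
\end{proof}

\section{An information estimate for large Bowen balls}\label{SEC:4}

In this section, $M$ is a submanifold of $\RR^m$ with the induced metric, and $\Pi_x:\RR^m\to T_xM$ is the orthogonal projection.
Let $g:M\to M$ be a $\cC^1$ map, and regard $A(x):=D_xg\circ\Pi_x$ as an $m\times m$ matrix.
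We assume that $\alpha\in(0,1]$ and $\varepsilon>0$ satisfy
\begin{equation}\label{eq:Taylor}
|g(y)-g(x)-A(x)(y-x)|\leq\varepsilon^{-\alpha}|y-x|^{1+\alpha},\qquad\forall x,y\in M.
\end{equation}
For $n\geq1$, define the rescaled orbit segment and the derivative defect of $x$ by
$$O_n(x):=\varepsilon^{-1}\big(x,g(x),\dots,g^n(x)\big),\qquad\Delta_n(x):=\sum_{k=0}^{n-1}\Phi(D_{g^k(x)}g)-\Phi(D_xg^n).$$

\begin{Theorem}\label{Thm:key}
Let $Z\subset M$ be a Borel set with $\diam(g^kZ)\leq\varepsilon$ for $0\leq k\leq n$.
Let $x$ be a random point of $Z$ with any distribution, let $X:=O_n(x)$, and let $W$ be an independent standard Gaussian vector in $(\RR^m)^{n+1}$.
Then, for $0<\beta<\alpha$ and $0<s<1$,
$$I(X;X+sW)\leq\frac1\beta\,\EE\,\Delta_n(x)+(n+1)C_\beta+m\log\frac1s,\qquad C_\beta:=\frac{26m^2}{\beta(\alpha-\beta)}.$$
\end{Theorem}

The point is that the only term depending on $s$ does not grow with $n$.
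Throughout the proof, $Y_t$ and $V_t$ are given by \eqref{eq:V}, and $X_k,W_k\in\RR^m$ are the components of $X,W$.

\subsection{The key least-squares estimate}

Let $\cL_x$ be the operator \eqref{eq:L} with $A_k=A(g^k(x))$.
Applying \eqref{eq:Taylor} at each time, we get for all $x,y\in M$
\begin{equation}\label{eq:kernel}
|\cL_xv|^2\leq\sum_{k=0}^{n-1}|v_k|^{2+2\alpha},\qquad\text{where }v=O_n(y)-O_n(x).
\end{equation}
The estimation error $tV_t$ is an average of such differences $v$, so it is also almost annihilated by $\cL_x$.

\begin{Lemma}\label{Lem:Taylor}
For every $t>0$, we have $\EE|\cL_xV_t|^2\leq48m^2n\,t^{2\alpha}$.
\end{Lemma}

\begin{proof}
Given $(x,W)$, draw a point $x'$ from the conditional distribution of $x$ given $Y_t$, and put $X':=O_n(x')$.
Then $\EE[X'\,|\,x,W]=\EE[X\,|\,Y_t]$, and so
$$t\,\cL_xV_t=\EE\big[\cL_x(X'-X)\,\big|\,x,W\big].$$
The pairs $(x',Y_t)$ and $(x,Y_t)$ have the same distribution.
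Hence $W':=(Y_t-X')/t$ is a standard Gaussian vector, in general not independent of $W$, and $X'-X=t(W-W')$.
By Jensen's inequality and \eqref{eq:kernel},
$$\EE|\cL_xV_t|^2\leq t^{-2}\,\EE|\cL_x(X'-X)|^2\leq t^{2\alpha}\sum_{k=0}^{n-1}\EE|W_k-W'_k|^{2+2\alpha}.$$
The triangle inequality in $L^4$ gives $\EE|W_k-W'_k|^4\leq16\,\EE|W_k|^4=16m(m+2)\leq48m^2$.
As $\alpha\leq1$, each term of the sum is at most $(48m^2)^{(1+\alpha)/2}\leq48m^2$.
\end{proof}

\begin{Lemma}\label{Lem:square}
For $t>0$, let $S_t:=\Id+t^{-2\beta}\cL_x^T\cL_x$. Then
$$\EE|V_t|^2\leq\EE\tr(S_t^{-1})+48m^2n\,t^{2(\alpha-\beta)}.$$
\end{Lemma}

\begin{proof}
Expanding $|S_t^{-1/2}W-S_t^{1/2}V_t|^2\geq0$ gives
$$2\langle W,V_t\rangle-|V_t|^2\leq\langle S_t^{-1}W,W\rangle+t^{-2\beta}|\cL_xV_t|^2.$$
Take expectations. By \eqref{eq:orth}, the left side gives $\EE|V_t|^2$.
The matrix $S_t$ is a function of $x$, hence independent of $W$, so the first term on the right gives $\EE\tr(S_t^{-1})$.
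Lemma \ref{Lem:Taylor} bounds the last term.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:key}}

\begin{proof}
We split the integral of Lemma \ref{Lem:IMMSE} at $t=1$.
Each $X_k$ takes values in a set of diameter at most $1$, and $\EE[X_k\,|\,Y_t]$ lies in the closed convex hull of that set.
Thus $|V_t|^2\leq(n+1)/t^2$, and the range $t\geq1$ contributes at most $(n+1)/2$.

For $s\leq t\leq1$ we use Lemma \ref{Lem:square}. Diagonalizing $\cL_x^T\cL_x$ shows that
$$\frac1t\tr(S_t^{-1})=\frac1{2\beta}\,\frac{{\rm d}}{{\rm d}t}\log\det\big(t^{2\beta}\Id+\cL_x^T\cL_x\big).$$
Therefore
$$I(X;Y_s)\leq\frac1{2\beta}\,\EE\log\frac{\det(\Id+\cL_x^T\cL_x)}{\det(s^{2\beta}\Id+\cL_x^T\cL_x)}+\frac{24m^2n}{\alpha-\beta}+\frac{n+1}2.$$
We have $A(g^{n-1}(x))\cdots A(x)=D_xg^n\circ\Pi_x$, and precomposition with $\Pi_x$ does not change nonzero singular values.
So Lemma \ref{Lem:det} with $a=s^\beta$ bounds the first term by
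$$\frac1\beta\,\EE\,\Delta_n(x)+\frac{(n+1)m}\beta+m\log\frac1s.$$
Since $\frac m\beta+\frac{24m^2}{\alpha-\beta}+\frac12\leq C_\beta$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{Thm:B}}\label{SEC:5}

We average Theorem \ref{Thm:key} over the atoms of a dynamical partition.
The constant $C_\beta$ does not depend on the map, so it becomes negligible for a high iterate, as in Yomdin's argument \cite{Yom87}.

\begin{proof}[Proof of Theorem \ref{Thm:B}]
Embed $M$ smoothly in some $\RR^m$.
Passing to the induced metric changes $\Phi(D_xf^q)$ by an amount bounded independently of $f$, $q$ and $x$.
It therefore changes $\Lambda_q$ by $O(1/q)$ and leaves $\lambda^+_\Sigma$ unchanged.
Diameters and $\|f\|_{\cC^{1,\alpha}}$ change by bounded factors.
So we may assume that $M$ carries the induced metric.

Fix $q$ and let $g:=f^q$. We first check \eqref{eq:Taylor}.
The nearest-point projection $\rho$ onto $M$ is smooth on a closed $r$-neighborhood of $M$, and $D_x\rho=\Pi_x$ for $x\in M$.
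Thus $g\circ\rho$ has derivative $A(x)$ at $x\in M$, and its $\cC^{1,\alpha}$ norm is bounded in terms of $M,\alpha,\Upsilon,q$.
For small $\varepsilon$, Taylor's formula on the segment $[x,y]$ gives \eqref{eq:Taylor} when $|x-y|\leq r$.
When $|x-y|>r$, the left side of \eqref{eq:Taylor} is at most $(1+\Upsilon^q)\diam(M)$ and the right side is at least $\varepsilon^{-\alpha}r^{1+\alpha}$.
Hence \eqref{eq:Taylor} holds for some $\varepsilon=\varepsilon_q$ depending only on $M,\alpha,\Upsilon,q$.

Let $\diam(\cQ)<\varepsilon_q$, let $\cP$ be any partition, and let $0<\beta<\alpha$ and $0<s<1$.
Take $x$ with distribution $\mu$, and put $X:=O_n(x)$ and $Y_s:=X+sW$, with $W$ an independent standard Gaussian vector.
Let $\xi_k$ be the atom of $\cP$ containing $g^k(x)$, let $\xi:=(\xi_0,\dots,\xi_n)$, and let $\zeta$ be the atom of $\cQ^{n,g}$ containing $x$.
Conditionally on each value of $\zeta$, both \eqref{eq:DP} and Theorem \ref{Thm:key} apply.
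Averaging over $\zeta$, we obtain
$$H_\mu(\cP^{n,g})-H_\mu(\cQ^{n,g})\leq H(\xi\,|\,\zeta)\leq\frac1\beta\int\Delta_n\dd\mu+(n+1)C_\beta+m\log\frac1s+H(\xi\,|\,Y_s,\zeta).$$
By the sub-additivity and monotonicity of conditional entropy and the invariance of $\mu$,
$$H(\xi\,|\,Y_s,\zeta)\leq\sum_{k=0}^nH(\xi_k\,|\,X_k+sW_k)=(n+1)\,\eta(s),\qquad\eta(s):=H(\xi_0\,|\,X_0+sW_0).$$
Invariance also gives $\int\Delta_n\dd\mu=nq\big(\Lambda_q(\mu,f)-\Lambda_{nq}(\mu,f)\big)$.
Divide by $n+1$ and let $n\to\infty$. By \eqref{eq:LE},
$$h_\mu(g,\cP)\leq h_\mu(g,\cQ)+\frac q\beta\big(\Lambda_q(\mu,f)-\lambda^+_\Sigma(\mu,f)\big)+C_\beta+\eta(s).$$
Now let $s\to0$, so that $\eta(s)\to0$ by Lemma \ref{Lem:Fano}.
Taking the supremum over $\cP$ and dividing by $q$, we get
$$h_\mu(f)\leq h_\mu(f,\cQ)+\frac1\beta\big(\Lambda_q(\mu,f)-\lambda^+_\Sigma(\mu,f)\big)+\frac{C_\beta}q.$$

Finally, choose $\beta$ by $1/\beta=1/\alpha+1/\sqrt q$.
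Then $\beta\geq\alpha/2$, so $\beta(\alpha-\beta)=\alpha\beta^2/\sqrt q\geq\alpha^3/(4\sqrt q)$.
Since $\Lambda_q(\mu,f)-\lambda^+_\Sigma(\mu,f)\leq d\log\Upsilon$, the theorem holds with
\[
\delta_q:=\frac{d\log\Upsilon+104\,m^2\alpha^{-3}}{\sqrt q}.\qedhere
\]
\end{proof}

\begin{Remark}
In \cite{LY26}, the number $\delta_q$ depends on $M$ only through $d$.
This plays no role in Theorem \ref{Thm:A}.
The proof above gives it too if one starts from Nash's smooth isometric embedding \cite{Nas56}, for which $m$ depends only on $d$ and no change of metric is needed.
\end{Remark}

\appendix
\section{Entropy structure}\label{SEC:A}

The symbolic extension theorem is published in terms of \emph{entropy structures}.
These are certain non-decreasing sequences of functions $h_k$ on $\PP_f(M)$ that converge to the metric entropy.
We need only the one defined by continuous functions; see \cite[Section 6.2]{Dow05} and \cite[Sections 8.3--8.4]{Dow11}.

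Let $\cF_1\subset\cF_2\subset\cdots$ be finite families of continuous functions $M\to[0,1]$.
Let $\cA_k$ be the partition of $M\times(0,1)$ generated by the sets $\{(x,t):t\leq\psi(x)\}$, $\psi\in\cF_k$.
We choose the families so that $\diam(\cA_k)\to0$.
For instance, include in $\cF_k$ the constants $j/k$, $0\leq j\leq k$, and finitely many functions supported in balls of radius $1/k$ such that at each point one of them equals $1$.
Then
$$h_k(\nu):=h_{\nu\times{\rm Leb}}(f\times\Id,\cA_k)$$
is an entropy structure.
The following result is \cite[Theorem 5.5]{BD04}, in the form given for continuous maps in \cite[Theorem 3]{Bur12}; see also \cite[Chapter 9]{Dow11}.
As noted in \cite{Bur12}, its hypothesis needs to be checked for only one entropy structure.

\begin{Theorem}\label{Thm:BD}
Let $f$ be continuous with $h_{\rm top}(f)<\infty$, and let $u:\PP_f(M)\to[0,\infty)$ be affine and upper semi-continuous.
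Suppose that for all $\mu\in\PP_f(M)$ and $\gamma>0$ there are $k$ and a neighborhood $U$ of $\mu$ such that
$$h_\nu(f)-h_k(\nu)\leq u(\mu)-u(\nu)+\gamma\qquad\text{for all ergodic }\nu\in U.$$
Then the conclusion of Theorem \ref{Thm:SE} holds.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{Thm:SE}]
We compare $h_k$ with partition entropies by slicing, as in \cite[Appendix A]{LY26}; only one inequality is needed.
Given $\mu$ and $\gamma$, take $\varepsilon$ and $U$ as in \eqref{eq:criterion}, and take $k$ with $\diam(\cA_k)<\varepsilon$.
For each $t\in(0,1)$, the partition $\cA_k$ induces on $M\times\{t\}\simeq M$ a partition $\cQ_t$ of diameter less than $\varepsilon$.
Conditioning on $t$ does not increase entropy, so
$$H_{\nu\times{\rm Leb}}\big(\cA_k^{n,f\times\Id}\big)\geq\int_0^1H_\nu\big(\cQ_t^{n,f}\big)\dd t\geq(n+1)\inf_{\diam(\cQ)<\varepsilon}h_\nu(f,\cQ).$$
Hence $h_k(\nu)\geq\inf_{\diam(\cQ)<\varepsilon}h_\nu(f,\cQ)$ for every $\nu\in\PP_f(M)$, and \eqref{eq:criterion} implies the hypothesis of Theorem \ref{Thm:BD}.
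\end{proof}

\end{document}
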